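\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Maximal total population in logistic models with random and L\'evy dispersal: sharp asymptotics and optimal resource patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We maximize the total equilibrium population of the logistic model with dispersal $d(-\Delta)^{\alpha/2}$, $0<\alpha\le2$, in an $n$-dimensional periodic habitat, over all rates $d$ and all resources $0\le m\le1$ of mean $\ep$. The ratio of population to resources is bounded if and only if $n<\alpha$. For $n>\alpha$ we find the asymptotics of the maximum as $\ep\to0$, including the leading constant. Its order is
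$$
\ep^{\alpha/n}\ \ (n<2\alpha),\qquad \sqrt{\ep/\log(1/\ep)}\ \ (n=2\alpha),\qquad \sqrt\ep\ \ (n>2\alpha).
$$
We identify the threshold in $d$ for these orders, and show that for $\alpha<n\le2\alpha$ all nearly optimal resources split into balls of one critical radius. For random diffusion this gives the growth rate in Ni's problem on every smooth bounded domain of dimension $n\ge3$. In dimension three the optimal patches have radius $\frac\pi2\sqrt d$.
\end{abstract}

{\bf Keywords} total population, resource distribution, nonlocal dispersal, critical dimension
\vskip3mm {\bf MSC (2020)}: 35K57, 92D25, 35R11, 49Q10

\section{Introduction}

The population that a habitat can sustain depends on the amount of resources, on their arrangement, and on the way individuals move among them. The standard model for this interplay is
\begin{equation}\label{local}
d\Delta\theta+\theta(m-\theta)=0\ \text{ in }\Omega,\qquad \partial_\nu\theta=0\ \text{ on }\partial\Omega,
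\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain, $d>0$ is the diffusion rate and $0\le m\in L^\infty$, $m\not\equiv0$, is the resource distribution. There is a unique positive solution $\theta_{d,m}$ \cite{CC}. Write $\av\cdot$ for the mean over the habitat. Lou \cite{Lou} found that $\av{\theta_{d,m}}>\av m$ for nonconstant $m$, and Ni asked how large the ratio $\av{\theta_{d,m}}/\av m$ can be.

For $n=1$ its supremum is $3$, by Bai, He and Li \cite{BHL}. For $n\ge2$ it is infinite, by Inoue and Kuto \cite{IK} for balls and Heo and Kim \cite{HK} for general domains. In terms of the concentration $\kappa=\|m\|_{L^\infty}/\av m$, the construction in \cite{IK} gives a ratio of at least $c\log\kappa$, while integrating \eqref{local} gives the upper bound $\sqrt\kappa$. For fixed $d$, the maximizers are known to be of bang-bang type \cite{NY,MNP} and to fragment as $d\to0$ \cite{MR,MNP}. See \cite{FMP} for free boundary regularity and \cite{Nadin,HL} for the one-dimensional structure. To our knowledge, neither the growth rate of the ratio nor the shape of the fragments has been determined for $n\ge3$.

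Bai, Li and Zhou \cite{BLZ} studied nonlocal dispersal with a continuous kernel. With $\|m\|_{L^1}$ fixed, they showed that the maximal population is of order $\sqrt d$ in every dimension, and that reaching this order requires resources of height at least of order $d$. Thus their model attains the rate $\sqrt\kappa$ even for $n=1$. They emphasized the contrast with \eqref{local}, and left open the joint effect of $d$ and $m$ in the local model. This suggests the following problem.

\medskip
\noindent\textbf{Question.} When resources are scarce, what is the largest possible population, how does it depend on the dispersal strategy, and which diffusion rates and resource distributions achieve it?
\medskip

We treat random and long range dispersal together, through the model
\begin{equation}\label{main}
dA\theta=\theta(m-\theta)\ \text{ in }\T=\R^n/\mathbb Z^n,\qquad A=(-\Delta)^{\alpha/2},\quad 0<\alpha\le2 .
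\end{equation}
For $\alpha<2$ individuals perform L\'evy flights in a periodic habitat \cite{BRR}. The positive solution is again unique and is denoted by $\theta_{d,m}$. For $0<\ep<1$ set
$$
P(\ep,d)=\sup\{\av{\theta_{d,m}}\mid 0\le m\le1,\ \av m=\ep\},\qquad P(\ep)=\sup_{d>0}P(\ep,d).
$$
Since $\theta_{td,tm}=t\theta_{d,m}$, the largest ratio at concentration at most $\kappa$ is $\kappa P(1/\kappa)$.

Let $n>\alpha$, let $\omega_n=|B_1|$ and let $E(\phi)=\int_{\R^n}|A^{1/2}\phi|^2$. Three constants enter the answer.
\begin{itemize}
\item The \emph{critical radius} and \emph{critical mass} are given by
$$
R_*^\alpha=\inf\Big\{E(\phi)\ \Big|\ \phi\in C_c^\infty(\R^n),\ \int_{B_1}\phi^2=1\Big\},\qquad M_*=\omega_nR_*^n .
$$
\item If $n<2\alpha$ and $S\subset\T$ is finite and nonempty, let $U_{S,k}\ge0$ solve $AU+U^2=k\sum_{x\in S}\delta_x$. Put
$$
U_S=\lim_{k\to\infty}U_{S,k},\qquad C_*=\sup_S\,(\#S)^{-\alpha/n}\int_\T U_S .
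$$
\item If $n>2\alpha$ and $m$ has compact support in $\R^n$, let $U_m\ge0$ be the largest solution of $AU=U(m-U)$ in $\dot H^{\alpha/2}\cap L^3(\R^n)$. Put
$$
\Lambda=\sup_{0\le m\le1,\ m\not\equiv0}\frac{\int_{\R^n}U_m(m-U_m)}{\int_{\R^n}m}.
$$
\end{itemize}

Our main result is the following.

\begin{thm}\label{thm-main}
Assume that $n>\alpha$. Then $P(\ep)/P_0(\ep)\to1$ as $\ep\to0$, where
$$
P_0(\ep)=\begin{cases}
C_*\,(\ep/M_*)^{\alpha/n}, & \alpha<n<2\alpha,\\[2mm]
\displaystyle\frac{(2\pi)^\alpha}{\omega_nR_*^\alpha}\sqrt{\frac{\ep}{\log(1/\ep)}}, & n=2\alpha,\\[4mm]
\sqrt{\Lambda\ep}, & n>2\alpha .
\end{cases}
$$
In the first case $0<C_*<\infty$, and in the last case $0<\Lambda\le1/4$.
\end{thm}

The next result says exactly when a bound of Ni's type survives.

\begin{thm}\label{thm-ni}
$\sup_{0<\ep<1}P(\ep)/\ep<\infty$ if and only if $n<\alpha$.
\end{thm}

These theorems place the contrast observed in \cite{BLZ} on a single scale, the ratio $n/\alpha$. Ni's bound belongs to the range $n/\alpha<1$. The square root law of \cite{BLZ} reappears exactly for $n/\alpha>2$, and between the two there is a continuum of exponents. In particular, random diffusion obeys the square root law exactly when $n\ge5$.

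We next describe the optimal diffusion rates and resources. The relevant parameter is
$$
N=\frac{\ep}{M_*\,d^{n/\alpha}},
$$
the number of balls of radius $R_*d^{1/\alpha}$ that the resources can fill.

\begin{thm}\label{thm-optimal}
Assume that $n>\alpha$, and let $0<\delta<1$.
\begin{itemize}
\item[(i)] If $N\le1-\delta$, then $P(\ep,d)\le C_\delta\,\ep$. If $N\ge1+\delta$ and $\ep<\ep_\delta$, then $P(\ep,d)\ge c_\delta P(\ep)$. If $\ep\to0$ and $N\to\infty$, then $P(\ep,d)/P(\ep)\to1$.
\item[(ii)] Assume also that $n\le2\alpha$. Let $0\le m_k\le1$, $\av{m_k}=\ep_k\to0$ and $\av{\theta_{d_k,m_k}}/P(\ep_k)\to1$. Then there are finite sets $X_k\subset\T$ such that
$$
\Big\|m_k-\sum_{x\in X_k}\one_{B(x,\,R_*d_k^{1/\alpha})}\Big\|_{L^1(\T)}=o(\ep_k).
$$
\end{itemize}
\end{thm}

Thus the population jumps from order $\ep$ to its maximal order as soon as one supercritical patch is affordable. By (i), statement (ii) applies to the maximizers for given $d$ whenever $\ep\to0$ and $N\to\infty$.

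Finally we return to \eqref{local}. Define $P_\Omega(\ep,d)$ in the same way as $P(\ep,d)$.

\begin{thm}\label{thm-domain}
Let $\alpha=2$, $n\ge3$, and let $\Omega$ be a smooth bounded domain. For $0<\ep<1$,
$$
\lim_{d\to0}P_\Omega(\ep,d)=P(\ep),\qquad \sup_{d>0}P_\Omega(\ep,d)\le C_\Omega P(\ep).
$$
Hence the supremum of Ni's ratio at concentration at most $\kappa$ is, as $\kappa\to\infty$, of exact order
$$
\kappa^{1/3}\ \ (n=3),\qquad \sqrt{\kappa/\log\kappa}\ \ (n=4),\qquad \sqrt\kappa\ \ (n\ge5).
$$
\end{thm}

The main difficulty is that $m$ is arbitrary: it may be spread thinly or clustered on many scales. We attach to $m$ a set $S$ of points, each accounting for almost a critical mass of resources, and prove that the resources far from $S$ contribute very little. The problem then reduces to $AU+U^2=0$ with singularities on $S$.

Several ingredients come from earlier work. The singular solutions, and the threshold $n=2\alpha$ for their existence, go back to Brezis and V\'eron \cite{BV,Veron} for $\alpha=2$; see \cite{CV,CY} for $\alpha<2$. The logarithm in dimension four is familiar from the hitting probabilities of super-Brownian motion \cite{DIP}. Our covering is in the spirit of the critical radius of a Schr\"odinger potential \cite{Shen}. Small optimal sets are known to be asymptotically spherical for the principal eigenvalue \cite{MPV}, where the optimal set has one component. Here the number of patches may be unbounded.

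We do not determine the growth rate for $n=\alpha$ or the optimal shapes for $n>2\alpha$, and we do not evaluate $C_*$ or $\Lambda$.

Section 2 contains the preliminary estimates. Theorems \ref{thm-main} and \ref{thm-ni} are proved in Section 3. Section 4 contains the proofs of Theorems \ref{thm-optimal} and \ref{thm-domain} and two examples.

\section{Preliminary estimates}

Set $L=d^{-1/\alpha}$, $u(x)=\theta_{d,m}(x/L)$, and rescale $m$ in the same way. Then
\begin{equation}\label{eq}
Au+u^2=f:=mu\quad\text{in }\T_L=\R^n/L\mathbb Z^n .
\end{equation}
The solution is continuous, increases with $m$, and satisfies $0<u\le1$ and
$$
\int_{\T_L}u^2=\int_{\T_L}mu\le M:=\int_{\T_L}m=\ep L^n .
$$
We identify functions and sets on $\T_L$ with their periodic lifts. Constants never depend on $L$, $m$ or $\ep$.

The kernel of $e^{-tA}$ on $\R^n$ satisfies $p_t(x)\le C\min\{t^{-n/\alpha},t|x|^{-n-\alpha}\}$. For $n>\alpha$, $G(x)=\int_0^\infty p_t(x)dt=\gamma|x|^{\alpha-n}$, and $G$ also denotes convolution with this kernel. Put $\psi_t(x)=t^\alpha(t+|x|)^{-n-\alpha}$.

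\subsection{Comparison tools}

We use three standard facts.

\emph{Kato's inequality.} Let $\int_{\R^n}|v|\psi_1<\infty$. If $Av\le h$ in the sense of distributions in an open set, with $h\in L^1_{loc}$, then $Av_+\le h\one_{\{v>0\}}$ there. On a torus this gives $\int_{\{v>0\}}h\ge0$. Similarly, if $Av_i\ge h_i$ for $i=1,2$, then $A\min(v_1,v_2)\ge h_1\one_{\{v_1\le v_2\}}+h_2\one_{\{v_1>v_2\}}$. Both follow by mollification from $AF(v)\le F'(v)\cdot Av$ for smooth convex $F$.

\emph{Picone's inequality} (see \cite{FS}). If $U>0$ is bounded and continuous and $AU=VU$ with $V$ bounded, then
\begin{equation}\label{picone}
E(\phi)\ge\int_{\R^n}V\phi^2\quad\text{for compactly supported }\phi\in H^{\alpha/2}.
\end{equation}

\emph{Caccioppoli's inequality.} Let $\chi\in C_c^\infty(\R^n)$, and let $0\le y\in L^\infty\cap H^{\alpha/2}_{loc}$ satisfy $Ay\le Vy$ near $\operatorname{supp}\chi$. Testing with $\chi^2y$ gives
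\begin{equation}\label{cacc}
E(\chi y)\le\int_{\R^n}V\chi^2y^2+\int_{\R^n}y^2\,\mathcal Q(\chi).
\end{equation}
Here $\mathcal Q(\chi)=|\nabla\chi|^2$ if $\alpha=2$, and $\mathcal Q(\chi)(x)=c_{n,\alpha}\int(\chi(x)-\chi(z))^2|x-z|^{-n-\alpha}dz$ otherwise.

The next lemma turns approximate super- and subsolutions into bounds on the mean. Part (ii) adapts Lou's device of dividing by the solution \cite{Lou}.

\begin{lem}\label{lem-mean}
Let $u\ge0$ solve $Au+u^2=f$ on a torus, with $0\le f\in L^\infty$, and let $e\ge0$.
\begin{itemize}
\item[(i)] If $0\le W\in L^1$, $AW\ge h\in L^1$ and $h+W^2\ge f-e$ on $\{u>W\}$, then $\av u\le\av W+\av e^{1/2}$.
\item[(ii)] If $Z$, $AZ$ and $e$ are bounded and $AZ+Z^2+b^2\le f+e$ for a constant $b>0$, then $\av u\ge b-\av e^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Kato's inequality gives $\int_{\{u>W\}}(u^2-W^2)\le\int e$. Hence $\av{(u-W)_+^2}\le\av e$.

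(ii) Let $y\ge0$ solve $Ay+y^2=f+e$. By (i), $\av y\le\av u+\av e^{1/2}$. By Kato's inequality $v=y-Z\ge0$, and $Av+(y+Z)v\ge b^2$. Divide by $v+\delta$. Since $\av{Av/(v+\delta)}\le0$,
$$
\Big\langle(y+Z)\frac v{v+\delta}\Big\rangle\ge b^2\Big\langle\frac1{v+\delta}\Big\rangle\ge\frac{b^2}{\av v+\delta}.
$$
The left side is bounded, so $v>0$ a.e. Letting $\delta\to0$ gives $\av y^2-\av Z^2\ge b^2$.
\end{proof}

\subsection{Critical patches}

\begin{lem}\label{lem-patch}
Let $B$ be a ball such that $E(\phi)<\int_B\phi^2$ for some $\phi\in C_c^\infty(\R^n)$. If $m=1$ on $B$, then $u\ge c_B>0$ on $B$, where $c_B$ depends only on the radius.
\end{lem}

The hypothesis holds for all large balls, and for all radii greater than $R_*$ if $n>\alpha$.

\begin{proof}
By \eqref{picone}, $\int_{\R^n}u\phi^2\ge\int_B\phi^2-E(\phi)>0$. Also $(A+2)u\ge u$, so $u\ge(A+2)^{-1}u$. The kernel of $(A+2)^{-1}$ has a positive lower bound on bounded sets.
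\end{proof}

For the rest of this section $n>\alpha$. For $V\in L^1(\R^n)$ with $0\le V\le1$, let
$$
\mu(V)=\sup_{\phi\ne0}\frac{\int_{\R^n}V\phi^2}{E(\phi)}=\|V^{1/2}GV^{1/2}\|_{L^2\to L^2}.
$$
By scaling, $\mu(\one_{B_R})=(R/R_*)^\alpha$.

\begin{lem}\label{lem-FK}
We have $\mu(V)\le(\int V/M_*)^{\alpha/n}$. If $\int V_k\to M_*$ and $\mu(V_k)\to1$, then after translations $V_k\to\one_{B_{R_*}}$ in $L^1(\R^n)$.
\end{lem}

\begin{proof}
Let $B$ be the centred ball of volume $\int V$, and let $\phi^*$ be the symmetric decreasing rearrangement of $\phi$. The bathtub principle and the P\'olya--Szeg\H o inequality \cite{LL,FS} give
$$
\int V\phi^2\le\int_B(\phi^*)^2\le\mu(\one_B)E(\phi^*)\le\mu(\one_B)E(\phi),
$$
which is the first claim. In particular $|\mu(V)-\mu(V')|\le C\|V-V'\|_{L^1}^{\alpha/n}$.

Suppose that $\mu(V)=\mu(\one_B)=1$. By compactness there is a maximizer $\phi\ge0$, and $\phi=G(V\phi)$. All the inequalities above are then equalities. So $\phi^*=G(\one_B\phi^*)$, which is strictly decreasing, and hence $V=\one_{\{\phi>t\}}$ for some $t$. The function $g=V\phi$ satisfies $g^*=\one_B\phi^*$ and $\int gGg=\int g^2=\int g^*Gg^*$. By the strict Riesz inequality \cite[Theorem 3.9]{LL}, $g$ is a translate of $g^*$. Thus $V$ is a translate of $\one_B$.

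Now split $G$ at distance $t<r$. Since $|B(x,r)\cap B(y,r)|\ge|B_{r-t}|$ for $|x-y|<t$, averaging the near part over balls of radius $r$ gives
$$
\mu(V)\le\Big(\frac r{r-t}\Big)^n\sup_z\mu(V\one_{B(z,r)})+\gamma t^{\alpha-n}\int V .
$$
Apply this to $V_k$, with $t$ and $r/t$ large. By the first claim, for each $\delta>0$ some ball of radius $r(\delta)$ carries $V_k$-mass at least $M_*-\delta$ when $k$ is large. So the sequence is tight after translations, and any weak-$*$ limit $V$ has mass $M_*$. The embedding $\dot H^{\alpha/2}\subset L^2_{loc}$ is compact, and the tails of $V_k$ have uniformly small $\mu$. Hence $\mu(V)\ge1$, and $V$ is the indicator of a ball. Weak-$*$ convergence to an indicator, with $0\le V_k\le1$ and convergence of the masses, implies convergence in $L^1$.
\end{proof}

\subsection{Resources far from the critical patches}

Fix $0<\eta<1/2$; from now on constants may depend on $\eta$. Call an open ball $B$ of radius at most $L/2$ \emph{heavy} if
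$$
\int_Bm\ge2M_*\quad\text{or}\quad\mu(m\one_B)\ge1-\eta,
$$
and \emph{light} otherwise. By Lemma \ref{lem-FK}, a heavy ball has mass at least $(1-\eta)^{n/\alpha}M_*$.

Choose balls $B_1,B_2,\dots$ in $\T_L$ successively, each being a heavy ball of least radius among those disjoint from its predecessors. The least radius is attained, by continuity of $\mu$. The process stops, and the set $S$ of centres satisfies
\begin{equation}\label{count}
M_*\,\#S\le(1-\eta)^{-n/\alpha}M .
\end{equation}
Put $D(x)=\dist(x,S)$. Every heavy ball $B(x,r)$ meets a chosen ball of radius at most $r$, so $D(x)<2r$. If $S\neq\emptyset$, then $D\le\sqrt nL/2$, and therefore $B(x,r)$ is light whenever $r\le D(x)/(2\sqrt n)$.

\begin{lem}\label{lem-local}
If $B(x_0,\rho)$ is light, then
$$
\int_{B(x_0,\rho/2)}mu\le C\,(\psi_\rho*u)(x_0)\int_{B(x_0,\rho)}m .
$$
\end{lem}

\begin{proof}
We use a mean value formula, as in \cite{Sil}. Let $g=\chi G$, where $\chi\in C_c^\infty(B(0,1))$, $0\le\chi\le1$ and $\chi=1$ near $0$. Then $Ag=\delta_0-k$, where $k=A((1-\chi)G)$ is smooth and $|k|\le C\psi_1$. With $g_t=t^{\alpha-n}g(\cdot/t)$ and $Au\le mu$, we obtain
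\begin{equation}\label{mvf}
u\le C\,\psi_t*u+g_t*(mu).
\end{equation}
Note that $0\le g_t\le G\one_{B(0,t)}$. For $x\in B(x_0,\rho)$ and $t\le\rho$ we have $(\psi_t*u)(x)\le C(\rho/t)^n(\psi_\rho*u)(x_0)$.

Let $M_0=\int_{B(x_0,\rho)}m$ and $I(r)=(\int_{B(x_0,r)}mu^2)^{1/2}$. Since the ball is light, \eqref{mvf} gives
$$
I(r)\le C(\rho/t)^nM_0^{1/2}(\psi_\rho*u)(x_0)+(1-\eta)I(r+t)\qquad\text{for }r+t\le\rho .
$$
Iterate along $r_j=\rho-\rho\tau^j/2$, where $1-\eta<\tau^n<1$. The series converges, and $I(\rho/2)\le CM_0^{1/2}(\psi_\rho*u)(x_0)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{prop}\label{prop-tail}
If $S=\emptyset$, then $\av u\le C\ep$. If $S\ne\emptyset$, then for all $\rho,\lambda>0$,
\begin{equation}\label{tail}
\int_{\T_L\cap\{D>\rho\}}f\le C\lambda M+C\rho^{-n}\int_{\T_L}(u-\lambda)_+ .
\end{equation}
\end{prop}

\begin{proof}
If $S=\emptyset$, all balls of radius $L/2$ are light, and $\psi_{L/2}*u\le C\av u$. Averaging Lemma \ref{lem-local} over $x_0$ gives $\av u^2\le\av{u^2}=\av{mu}\le C\ep\av u$.

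If $S\ne\emptyset$, let $\rho'=\rho/(4\sqrt n)$. The ball $B(x_0,\rho')$ is light when $D(x_0)>\rho/2$. Integrating Lemma \ref{lem-local} over these $x_0$,
$$
\int_{\{D>\rho\}}f\le C\rho^{-n}\int_{\{D>\rho/2\}}\Big(\int_{B(x_0,\rho')}m\Big)\Big(\lambda+\psi_{\rho'}*(u-\lambda)_+(x_0)\Big)dx_0 .
$$
The term with $\lambda$ is at most $C\lambda M$. In the other term use $\int_{B(x_0,\rho')}m\le2M_*$.
\end{proof}

\section{Estimates for the supremum of total population}

Theorem \ref{thm-main} is a consequence of the following more precise statement.

\begin{prop}\label{prop-main}
Assume that $n>\alpha$.
\begin{itemize}
\item[(a)] Fix $\eta$. As $\ep\to0$, uniformly in $L$ and $m$,
$$
\frac{\av u}{P_0(\ep)}\le\begin{cases}(M_*\,\#S/M)^{\alpha/n}+o(1),& n\le2\alpha,\\ 1+o(1),& n>2\alpha.\end{cases}
$$
\item[(b)] For each $\delta>0$ there is $M_1>0$ with the following property. For all large $R$, some $0\le m\le1$ on $\T_R$ of mass $M_1$ satisfies $\av u\ge(1-\delta)P_0(M_1R^{-n})$.
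\item[(c)] If $R_1>R_*$ and $m$ is the indicator of a ball of radius $R_1$ in $\T_R$, then $\av u\ge c(R_1)P_0(R^{-n})$ for large $R$, with $c(R_1)>0$.
\end{itemize}
\end{prop}

Indeed, the upper bound in Theorem \ref{thm-main} follows from (a) and \eqref{count} on letting $\eta\to0$. The lower bound follows from (b) with $R^n=M_1/\ep$. By Proposition \ref{prop-tail}, we may assume $S\neq\emptyset$ in (a). The three regimes have different mechanisms.
\begin{itemize}
\item For $n<2\alpha$, every supercritical patch looks from afar like the same infinitely strong point source. Only the number and positions of the patches matter.
\item For $n=2\alpha$, the flux leaving a patch decays logarithmically with distance, at a universal rate. It feeds an almost constant background population.
\item For $n>2\alpha$, a positive flux escapes to infinity, and one maximizes the flux per unit of resources.
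\end{itemize}

\subsection{The case $\alpha<n<2\alpha$}

We first construct the singular solutions; this paragraph and the next use only $n<2\alpha$. On a torus, $(A+1)^{-1}$ is compact from measures to $L^2$. Let $\nu_j\ge0$ be bounded functions converging weakly to $k\sum_{x\in S}\delta_x$. The solutions $y_j\ge0$ of $Ay+y^2=\nu_j$ satisfy $\int y_j^2=\int\nu_j$ and $y_j=(A+1)^{-1}(\nu_j+y_j-y_j^2)$. Hence
\begin{equation}\label{conv}
y_j\to U_{S,k}\quad\text{in }L^2 ,
\end{equation}
where the limit is unique and increasing in $k$ by Kato's inequality.

The same approximation gives, for $\lambda>0$, a solution of
$$
Aw+\lambda w+w^2=k\delta_0\ \text{ in }\R^n,\qquad 0\le w=w_{k,\lambda}\le k(A+\lambda)^{-1}\delta_0\in L^1\cap L^2 .
$$
If $0\le y\in L^1(\R^n)$ and $Ay\le-\lambda y$, then $y=0$. Together with Kato's inequality, this shows that $w_{k,\lambda}$ is unique, radial, increasing in $k$ and decreasing in $\lambda$. It also gives the first of the inequalities
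\begin{equation}\label{sandwich}
\max_{z\in S}w_{k,\lambda}(\cdot-z)\le U_{S,k}\le\lambda+\sum_{z\in S}w_{k,\lambda}(\cdot-z),
\end{equation}
where $z$ runs over the periodic lift of $S$. The second holds because the right side is a supersolution on the torus. Since $t^\alpha w_{k,\lambda}(tx)=w_{kt^{2\alpha-n},\lambda t^\alpha}(x)$, the function $w_\infty=\sup_{k,\lambda}w_{k,\lambda}$ is positive, radial and homogeneous of degree $-\alpha$.

Now let $n>\alpha$. For $-n<s<\alpha$ we have the classical formula
$$
A|x|^s=-c(s)|x|^{s-\alpha}\quad(x\ne0),\qquad c(s)=-\frac{2^\alpha\,\Gamma(\frac{n+s}2)\Gamma(\frac{\alpha-s}2)}{\Gamma(-\frac s2)\Gamma(\frac{n+s-\alpha}2)} .
$$
For $0<s<\alpha$ it holds across the origin, and $c(s)>0$. The symmetry $c(s)=c(\alpha-n-s)$ gives
$$
c_0:=c(-\alpha)=c(2\alpha-n)>0 .
$$
Thus $U_0=c_0|x|^{-\alpha}$ solves $AU_0+U_0^2=0$ away from $0$.

\begin{lem}\label{lem-US}
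For every finite nonempty $S\subset\T_L$ and every $\lambda>0$,
$$
U_S\ge c_0\dist(\cdot,S)^{-\alpha},\qquad\int_{\T_L}(U_S-\lambda)_+\le C\,\#S\,\lambda^{1-n/\alpha}.
$$
Consequently $0<C_*<\infty$ and $\av{U_S}\le C_*(\#S/L^n)^{\alpha/n}$.
\end{lem}

\begin{proof}
Near the origin $w_{k,\lambda}\le kG<U_0$, since $n-\alpha<\alpha$. So $y=(w_{k,\lambda}-U_0)_+\ge0$ vanishes near $0$, which gives $Ay\le0$ there. Elsewhere $Ay\le-\lambda y$ by Kato's inequality. Hence $y=0$, and $w_\infty=c|x|^{-\alpha}$ with $0<c\le c_0$. Passing to the limit in the equation away from $0$ gives $c=c_0$ (compare \cite{CV,CY}). The first claim follows from \eqref{sandwich}.

Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Testing with $1-\chi$ gives $\int w_{k,1}(1-\chi)\le\int U_0|A\chi|<\infty$. Since $U_0\in L^1_{loc}$, we get $\sup_k\int w_{k,1}<\infty$. By scaling, $\int w_{k,\lambda}\le C\lambda^{1-n/\alpha}$, and \eqref{sandwich} gives the second claim. The last assertions follow by taking $\lambda=(\#S/L^n)^{\alpha/n}$ and by scaling.
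\end{proof}

\noindent\textbf{Upper bound.} Fix $s\in(2\alpha-n,\alpha)$ with $c(s)<2c_0$, and let $q=2-s/\alpha\in(1,n/\alpha)$. For the set $S$ of Section 2.3 we prove the key estimate
\begin{equation}\label{key}
\int_{\T_L}v^q\le CM,\qquad v:=(u-U_S)_+ .
\end{equation}

Apply Kato's inequality to $u-U_{S,k}$ and let $k\to\infty$. All terms are bounded, so
$$
Av+2U_Sv+v^2\le f .
$$
The function $D^s$ is a minimum of translates of $|x|^s$, so $AD^s\ge-c(s)D^{s-\alpha}$. Test with mollifications of $D^s$ and use Lemma \ref{lem-US}:
$$
(2c_0-c(s))\int_{\T_L}vD^{s-\alpha}+\int_{\T_L}v^2D^s\le H:=\int_{\T_L}fD^s<\infty .
$$
Since $v^q=(vD^{s-\alpha})^{s/\alpha}(v^2D^s)^{1-s/\alpha}$, we obtain $\int v^q\le CH$.

It remains to bound $H$. We have
$$
(u-2\rho^{-\alpha})_+\le(U_S-\rho^{-\alpha})_++\rho^{\alpha-s}v^q .
$$
So \eqref{tail} with $\lambda=2\rho^{-\alpha}$, Lemma \ref{lem-US} and \eqref{count} give
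$$
\int_{\{D>\rho\}}f\le C\rho^{-\alpha}M+C\rho^{\alpha-n-s}H .
$$
Multiply by $(2\rho)^s$ and sum over $\rho=2^j\rho_0$, $j\ge0$. As $s<\alpha<n$,
$$
H\le\rho_0^sM+C\rho_0^{s-\alpha}M+C\rho_0^{\alpha-n}H .
$$
For large fixed $\rho_0$ the last term is absorbed. This proves \eqref{key}. Therefore
$$
\av u\le C_*(\#S/L^n)^{\alpha/n}+C\ep^{1/q},
$$
which is (a) because $1/q>\alpha/n$.

\medskip
\noindent\textbf{Lower bound.} Let $S\subset\T$ be any finite nonempty set and let $R_1>R_*$. On $\T_R$ let $m$ be the indicator of $\bigcup_{x\in S}B(Rx,R_1)$. The function $\tilde u(x)=R^\alpha u(Rx)$ solves $A\tilde u+\tilde u^2=R^{2\alpha}f(Rx)$ on $\T$. By Lemma \ref{lem-patch}, the right side has mass at least $cR^{2\alpha-n}\to\infty$ in each ball $B(x,R_1/R)$. Comparison and \eqref{conv} give
\begin{equation}\label{lowsub}
\liminf_{R\to\infty}R^\alpha\av u\ge\int_\T U_{S,k}\quad\text{for every }k .
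\end{equation}
Taking $\#S=1$ proves (c). Taking $S$ nearly optimal for $C_*$ and $R_1$ close to $R_*$ proves (b), with $M_1=\#S\,\omega_nR_1^n$.

\subsection{The case $n=2\alpha$}

Let $\bar p(s)$ be the value of $p_s$ on the unit sphere, and write $\tau=|x|^\alpha$. Then $p_t(x)=|x|^{-n}\bar p(t/\tau)$ and $\bar p(s)\le C\min\{s,s^{-2}\}$. Moreover,
$$
\int_0^\infty\bar p(s)\,ds=\gamma=(2\pi)^{-\alpha},\qquad\gamma':=\int_0^\infty\bar p(s)\frac{ds}s=\frac\alpha{n\omega_n}=\frac1{2\omega_n}.
$$
The first is the Riesz constant, and the second follows from $\int p_t=1$. Put $a_*=\gamma^2/\gamma'=2\omega_n(2\pi)^{-n}$, so that
$$
P_0(\ep)^2=\frac{2\ep}{a_*M_*\log(1/\ep)} .
$$

Let $\varphi>0$ be a nonincreasing Lipschitz function on $[0,\infty)$ with $t|\varphi'|\le\beta\varphi$, where $\beta\le1/4$. Define
$$
w=\int_0^T\varphi(t)p_t\,dt,\qquad h=\int_0^T|\varphi'(t)|p_t\,dt .
$$
Integration by parts in $t$ gives
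\begin{equation}\label{Aw}
Aw=\varphi(0)\delta_0-h-\varphi(T)p_T .
\end{equation}
We also have
\begin{equation}\label{slow}
e^{-\beta|\log s|}\le\frac{\varphi(s\tau)}{\varphi(\tau)}\le e^{\beta|\log s|},\qquad\int_{\R^n}w=\int_0^T\varphi\le2T\varphi(T).
\end{equation}

\noindent\textbf{Upper bound.} Fix $0<a<a_*$. Let $r^\alpha=\log^2(1/\ep)$ and $T=\ep^{-1/2}$. Since $(u-\lambda)_+\le u^2/\lambda$, \eqref{tail} with $\lambda=r^{-\alpha}$ gives
\begin{equation}\label{far}
\av{f\one_{\{D>r\}}}\le C\ep/\log^2(1/\ep).
\end{equation}
Define $\varphi=r^{2\alpha}$ on $[0,1]$ and $t\varphi'=-\min\{\beta\varphi,a\varphi^2\}$ for $t>1$. This function reaches the value $\beta/a$ at a time that is a constant times a power of $\log(1/\ep)$. After that time $(1/\varphi)'=a/t$. Hence, for fixed $\beta$,
$$
\varphi(T)=\frac{2+o(1)}{a\log(1/\ep)} .
$$
By \eqref{slow}, for $\tau\le\beta T$,
\begin{align*}
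w(x)&\ge\varphi(\tau)|x|^{-\alpha}\int_0^{1/\beta}e^{-\beta|\log s|}\bar p(s)\,ds,\\
h(x)&\le a\,\varphi(\tau)^2|x|^{-n}\int_0^\infty e^{2\beta|\log s|}\bar p(s)\frac{ds}s .
\end{align*}
The integrals tend to $\gamma$ and $\gamma'$ as $\beta\to0$. Since $a\gamma'<\gamma^2$, we can fix $\beta$ so that $h\le w^2$ for $\tau\le\beta T$. The first estimate also gives $w\ge cr^{2\alpha}r^{-\alpha(1+\beta)}\ge1$ on $\{|x|\le r\}$ for small $\ep$.

Put $\nu=\varphi(T)p_T+h\one_{\{\tau>\beta T\}}$. Since $\int_{\{\tau>\beta T\}}p_t\le Ct/T$,
$$
\int_{\R^n}\nu\le\varphi(T)+\frac CT\int_0^T\varphi^2\le\varphi(T)+C\varphi(T)^2 .
$$
Let $W$ and $\bar\nu$ be the sums of the translates of $w$ and $\nu$ over the periodic lift of $S$. By \eqref{Aw}, $AW$ is bounded below by an integrable function that is at least $-W^2-\bar\nu$. Also $\{u>W\}\subset\{D>r\}$. So Lemma \ref{lem-mean}(i) applies with $e=\bar\nu+f\one_{\{D>r\}}$.

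We have $\av W\le C\ep T\varphi(T)=o(P_0(\ep))$. Together with \eqref{far}, this gives
$$
\av u\le\Big(\frac{\#S}{L^n}\,\frac{2+o(1)}{a\log(1/\ep)}\Big)^{1/2}+o(P_0(\ep)).
$$
Letting $a\uparrow a_*$ proves (a).

\medskip
\noindent\textbf{Lower bound.} Let $m=\one_B$ on $\T_R$, where $B=B(0,R_1)$ and $R_1>R_*$. Fix $a>a_*$ and $\delta>0$. Set $\sigma=\one_B/|B|$, $T=KR^\alpha$ and
$$
\varphi(t)=\frac1{(\log T)^{2/3}+a\log(1+t)} .
$$
Then $|\varphi'|=a\varphi^2/(1+t)$, and we may take $\beta=a(\log T)^{-2/3}\to0$. By \eqref{slow}, for fixed $K'>1$ and $\tau\le T/K'$,
\begin{align*}
w(x)&\le(\gamma+o(1))\,\varphi(\tau)|x|^{-\alpha},\\
h(x)&\ge(a-o(1))\,\varphi(\tau)^2|x|^{-n}\int_{1/K'}^{K'}\frac{s\tau}{1+s\tau}\,\bar p(s)\frac{ds}s .
\end{align*}
Since $a\gamma'>\gamma^2$, we can fix $K'$ and $X$ so that $w^2\le h$ when $|x|\ge X$ and $\tau\le T/K'$, for all large $R$. Next fix $K>K'n^{\alpha/2}$ so large that the $R$-periodization of $p_T$ is at least $(1-\delta)R^{-n}$.

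Let $z=\sigma*w$, let $Z$ be its periodization, and let $Q_R=[-R/2,R/2]^n$. By Lemma \ref{lem-patch}, $\varphi(0)\sigma\le f$ for large $R$. Hence \eqref{Aw} gives, in $Q_R$,
$$
AZ+Z^2+(1-\delta)\varphi(T)R^{-n}\le f+e,\qquad e=(z^2-\sigma*h)_++(Z^2-z^2).
$$
By Jensen's inequality $z^2\le\sigma*w^2$, so the first term of $e$ vanishes in $Q_R$ for $|x|>X+R_1$. Since $z\le\varphi(0)G\sigma$, its integral is $O(\varphi(0)^2)$.

For the second term, the bound $p_t\le Ct|x|^{-n-\alpha}$ gives $0\le Z-z\le C\varphi(T)R^{-\alpha}$ in $Q_R$. By \eqref{slow}, its integral is $O(\varphi(T)^2)$. Thus $\int_{Q_R}e=o(\varphi(T))$, and Lemma \ref{lem-mean}(ii) yields
$$
\av u^2\ge(1-\delta-o(1))\,\varphi(T)R^{-n}=\frac{2(1-\delta)-o(1)}{aR^n\log R^n}.
$$
This proves (c). Taking $\delta$ small, $a$ close to $a_*$ and $R_1$ close to $R_*$ proves (b).

\subsection{The case $n>2\alpha$}

Here $G\in L^1+L^2$, so $G$ maps $L^1\cap L^2$ boundedly into $L^2$.

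Let $m\ge0$ be bounded with compact support. The functional $\frac12E(U)-\frac12\int mU^2+\frac13\int|U|^3$ is coercive on $\dot H^{\alpha/2}\cap L^3$ and has a minimizer $U$ with $0\le U\le\|m\|_{L^\infty}$. It solves $AU=U(m-U)$. Hence $U\le\|m\|_{L^\infty}Gm$, so $U\in L^2$ and $U\to0$ at infinity. Moreover,
\begin{equation}\label{stable}
E(\phi)+\int_{\R^n}(U-m)\phi^2\ge0\qquad\text{for }\phi\in\dot H^{\alpha/2}\cap L^3 .
\end{equation}
This follows from \eqref{picone} if $U>0$, and from minimality if $U=0$.

If $U'\ge0$ is another solution in this space, then $y=(U'-U)_+$ satisfies $E(y)+\int(U+U'-m)y^2\le0$, and \eqref{stable} gives $y=0$. Thus $U=U_m$. The same argument, with \eqref{picone} for $u$, shows that $u\ge U_m$ whenever the periodic resources dominate $m$.

Write $\Phi(m)=\int U_m(m-U_m)$. Since $U(m-U)\le m^2/4$, we have $\Lambda\le1/4$. By scaling,
\begin{equation}\label{scale}
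\Phi(m)\le(1+\eta)\Lambda\int m\qquad\text{if }0\le m\le1+\eta .
\end{equation}

\noindent\textbf{Upper bound.} Fix $\ell$ large and $\lambda>0$ small. After replacing $L$ by a multiple, tile $\T_L$ by equal cubes $Q$ of side between $\ell$ and $2\ell$. Let $Q'$ be the concentric cube scaled by $1-\eta$. By averaging over translations of the grid, we may assume that $\sum_Q\int_{Q\setminus Q'}m\le n\eta M$.

On $\R^n$ define
$$
m_Q=(1+\eta)m\one_Q,\qquad U_Q=U_{m_Q},\qquad f_Q=m_QU_Q,\qquad v_Q=(u-U_Q)_+ .
$$
By Kato's inequality, $Av_Q\le(m-U_Q)v_Q$ in $Q$. Take $\chi_Q\in C_c^\infty(Q)$ with $\chi_Q=1$ on $Q'$, obtained by rescaling a fixed function. Then \eqref{cacc} and \eqref{stable} give
$$
\eta\int_{Q'}mv_Q^2\le\int_{\R^n}u^2\mathcal Q(\chi_Q).
$$
The sum of $\mathcal Q(\chi_Q)$ over all cubes in $\R^n$ is at most $C\ell^{-\alpha}$, and $\int_{\T_L}u^2\le M$. Hence $\sum_Q\int_{Q'}mv_Q^2\le C\ell^{-\alpha}M$. By the Cauchy--Schwarz inequality,
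$$
f\le\sum_Qf_Q+g,\qquad g=\sum_Q\big(mv_Q\one_{Q'}+m\one_{Q\setminus Q'}\big),\qquad\av g\le(n\eta+C\ell^{-\alpha/2})\ep .
$$

Let $w_Q$ solve $Aw+\lambda w+w^2=f_Q$ in $\R^n$, with $0\le w_Q\le(A+\lambda)^{-1}f_Q$. By comparison $w_Q\le U_Q$. Then $A(U_Q-w_Q)\le\lambda w_Q$, so
$$
0\le U_Q-w_Q\le\lambda G(A+\lambda)^{-1}f_Q .
$$
We use Plancherel's theorem and the local integrability of $|\xi|^{-2\alpha}$. As $\lambda\to0$, the squared $L^2$ norm of the right side is at most $o(1)(\|f_Q\|_{L^1}^2+\|f_Q\|_{L^2}^2)$. Both this bracket and $\|U_Q\|_{L^2}^2$ are at most $C_\ell\int_Qm$. With \eqref{scale} we obtain
$$
\lambda\int w_Q=\Phi(m_Q)+\int(U_Q^2-w_Q^2)\le\big((1+\eta)^2\Lambda+\zeta\big)\int_Qm,
$$
where $\zeta=\zeta(\ell,\lambda)\to0$ as $\lambda\to0$ for fixed $\ell$.

The periodic function $W=\sum_Qw_Q$ satisfies $AW+W^2\ge f-g-\lambda W$. Lemma \ref{lem-mean}(i) gives
$$
\av u\le\frac{((1+\eta)^2\Lambda+\zeta)\ep}\lambda+\sqrt\ep\,\Big((1+\eta)^2\Lambda+\zeta+n\eta+C\ell^{-\alpha/2}\Big)^{1/2}.
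$$
Let successively $\ep\to0$, $\lambda\to0$, $\ell\to\infty$ and $\eta\to0$. This gives $\limsup P(\ep)^2/\ep\le\Lambda$, which is (a) once we know that $\Lambda>0$.

\medskip
\noindent\textbf{Lower bound.} Let $0\le m_0\le1$ have compact support, and let $m$ be its $R$-periodization. Suppose that $f\ge f_0$ in $\R^n$ for all large $R$, where $f_0\ge0$ is fixed. We claim that, for every bounded $\sigma$ with compact support and $\int\sigma>0$,
\begin{equation}\label{lowsuper}
\liminf_{R\to\infty}R^{n/2}\av u\ge\Big(\int_{\R^n}\sigma\Big)^{1/2}-\Big(\int_{\R^n}\big(\sigma+(G\sigma)^2-f_0\big)_+\Big)^{1/2}.
\end{equation}
Given $\delta>0$, take $T=KR^\alpha$, with $K$ so large that the periodization of $p_T*\sigma$ is at least $b^2:=(1-\delta)R^{-n}\int\sigma$. Let $Z$ be the periodization of $\int_0^Tp_t*\sigma\,dt$. In $Q_R$ we have $AZ+b^2\le\sigma$, and the heat kernel bound gives $Z=G\sigma+O(R^{\alpha-n})$. Since $n>2\alpha$, it follows that $\int_{Q_R}|Z^2-(G\sigma)^2|\to0$. Lemma \ref{lem-mean}(ii) with $e=(\sigma+Z^2-f_0)_+$ now proves \eqref{lowsuper}.

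First let $m_0=\one_B$, where $B$ has radius $R_1>R_*$. Take $f_0=c_B\one_B$ and $\sigma=t\one_B$. For small $t$ the right side of \eqref{lowsuper} is at least $(t|B|)^{1/2}-t\|G\one_B\|_{L^2}>0$. With the upper bound, this shows that $\Lambda>0$, and it proves (c).

Next let $m_0$ be nearly optimal for $\Lambda$, and take $f_0=m_0U_{m_0}$. Then $U_{m_0}=G\sigma_0$, where $\sigma_0=f_0-U_{m_0}^2\in L^1\cap L^\infty$. Choose $\sigma=\sigma_0\one_{B(0,X)}$ and let $X\to\infty$. The right side of \eqref{lowsuper} tends to $\Phi(m_0)^{1/2}$, which proves (b). The proofs of Proposition \ref{prop-main} and Theorem \ref{thm-main} are complete.

\subsection{The case $n\le\alpha$}

\begin{proof}[Proof of Theorem \ref{thm-ni}]
For $n>\alpha$ the ratio is unbounded by Theorem \ref{thm-main}.

Let $n=\alpha$. The proof of \eqref{lowsub} applies with $S=\{0\}$ and a large fixed $R_1$. The function $w_\infty$ is positive and homogeneous of degree $-n$, so it is not locally integrable. By \eqref{sandwich}, $\int_\T U_{S,k}\to\infty$ as $k\to\infty$. Thus $R^n\av u\to\infty$ while $R^n\av m$ is constant, and the ratio is unbounded.

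Now let $n=1<\alpha$. The fundamental solution is $G=-\gamma|x|^{\alpha-1}$ with $\gamma>0$. Taking $g=\chi(G+\gamma)$ in the proof of \eqref{mvf} gives
$$
u(x)\le C_1(\psi_t*u)(x)+C_1t^{\alpha-1}\int_{B(x,t)}mu .
$$
Define $\rho(x)$ by $\rho^{\alpha-1}\int_{B(x,\rho)}m=1/(2C_1)$. This function is positive, periodic and $1$-Lipschitz. After replacing $L$ by a multiple, we may assume $\rho\le L/2$.

The iteration in Lemma \ref{lem-local}, applied now to $I(r)=\int_{B(x,r)}mu$, gives $\int_{B(x,\rho/2)}mu\le C\rho^{1-\alpha}(\psi_\rho*u)(x)$, where $\rho=\rho(x)$. Testing \eqref{eq} with a cutoff function supported in $B(x,\rho/2)$ then yields
\begin{equation}\label{oned}
\int_{B(x,\rho/4)}u^2\le C\rho\int_\R\frac{u(y)\,dy}{(\rho+|x-y|)^{1+\alpha}} .
\end{equation}
Cover $\T_L$ by intervals $I_j=B(x_j,\rho_j/4)$, $\rho_j=\rho(x_j)$, with overlap at most two. Put $a_j=\int_{I_j}u$. By \eqref{oned}, the Lipschitz property of $\rho$ and the subadditivity of the square root,
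$$
a_j\le C\rho_j\sum_k a_k^{1/2}\,(\rho_k+|x_j-x_k|)^{-(1+\alpha)/2},
$$
where $k$ runs over the lifted intervals. Sum over $j$ and compare the sum with an integral. Since $(1+\alpha)/2>1$,
$$
\int_{\T_L}u\le C\sum_k\big(a_k\rho_k^{1-\alpha}\big)^{1/2}\le C\Big(\int_{\T_L}u\Big)^{1/2}\Big(\int_{\T_L}\rho^{-\alpha}\Big)^{1/2}.
$$
Finally, select disjoint intervals $B(y_i,\rho(y_i))$ by least radius, as in Section 2.3. For each $x$ there is $i$ with $\rho(y_i)\le\rho(x)$ and $|x-y_i|\le2\rho(x)$. Hence
$$
\int_{\T_L}\rho^{-\alpha}\le C\sum_i\int_\R\frac{dx}{(\rho(y_i)+|x|)^\alpha}\le C\sum_i\rho(y_i)^{1-\alpha}\le CM .
$$
Therefore $\av u\le C\ep$.
\end{proof}

\section{Characterization of optimal diffusion rates and resources}

\subsection{Proof of Theorem \ref{thm-optimal}}

In the variables of \eqref{eq}, the total mass is $M=NM_*$.

(i) Let $N\le1-\delta$, and choose $\eta$ with $(1-\eta)^{n/\alpha}>1-\delta$. Then $S=\emptyset$ by \eqref{count}, and Proposition \ref{prop-tail} gives the first claim.

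For the other two claims, consider a configuration on $\T_R$ of mass $M_1\le M$, with
$$
R=L/j,\qquad j=\lfloor(M/M_1)^{1/n}\rfloor\ge1 .
$$
It is $L$-periodic, and its mean $M_1R^{-n}$ lies between $(j/(j+1))^n\ep$ and $\ep$. In particular $R\to\infty$ as $\ep\to0$. Adding resources to reach the mean $\ep$ only increases the population. If $N\ge1+\delta$, use Proposition \ref{prop-main}(c) with $M_1=(1+\delta)M_*$. If $N\to\infty$, then $j\to\infty$, and we use Proposition \ref{prop-main}(b).

(ii) Fix a small $\eta$, define $\eta'$ by $1-\eta'=(1-\eta)^{n/\alpha}$, and drop the index $k$. By Proposition \ref{prop-main}(a), near optimality implies $M_*\#S\ge(1-o(1))M$. Let $b_i=\int_{B_i}m$ be the masses of the selected balls. Then $b_i\ge(1-\eta')M_*$, and
$$
\int_{\T_L\setminus\bigcup B_i}m+\sum_i\big(b_i-(1-\eta')M_*\big)=M-(1-\eta')M_*\#S\le(\eta'+o(1))M .
$$
So the mass outside the balls is at most $(\eta'+o(1))M$. The balls with $b_i>(1+\sqrt{\eta'})M_*$ carry total mass at most $(2\sqrt{\eta'}+o(1))M$.

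Each remaining ball is heavy and has mass less than $2M_*$, so $\mu(m\one_{B_i})\ge1-\eta$. By Lemma \ref{lem-FK}, $m\one_{B_i}$ is within $\zeta(\eta)$ in $L^1$ of the indicator of a ball of radius $R_*$, where $\zeta(\eta)\to0$ as $\eta\to0$. Summing over $i$ and using \eqref{count}, we find that $m$ is within $C(\sqrt{\eta'}+\zeta(\eta)+o(1))M$ of a sum of such indicators, with $C$ independent of $\eta$. Let $\eta\to0$ slowly with $k$ and undo the scaling. \qed

\subsection{Proof of Theorem \ref{thm-domain}}

\noindent\textbf{The limit $d\to0$.} By comparison $P$ is nondecreasing. Since $\theta_{td,tm}=t\theta_{d,m}$, the ratio $P(\ep)/\ep$ is nonincreasing. So $P$ is continuous.

Let $0<u_1,u_2\le1$ solve $-d\Delta u=u(m-u)$ in an open cube $Q$. For $y=(u_1-u_2)_+$ and $\chi\in C_c^\infty(Q)$, the local forms of \eqref{cacc} and \eqref{picone} give
$$
\int\chi^2y^3\le\int\chi^2u_1y^2\le d\int|\nabla\chi|^2 .
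$$
This also holds if $m=0$ and $u_2=0$. Hence $\|u_1-u_2\|_{L^1(Q)}\to0$ as $d\to0$, uniformly in $m$.

Given $\delta>0$, choose $k^n$ disjoint congruent cubes in $\Omega$ that cover all but a fraction $\delta$ of it. Assemble them, with their resources, into one periodic cell. Comparing the two solutions in each cube gives
$$
\limsup_{d\to0}P_\Omega(\ep,d)\le P\big(\ep/(1-\delta)\big)+\delta .
$$
Conversely, take any pair $(d_0,m_0)$ on $\T$ with $\av{m_0}<\ep$, and restrict $m_0(x\sqrt{d_0/d})$ to $\Omega$. For small $d$ its mean is less than $\ep$. The same comparison gives $\liminf_{d\to0}P_\Omega(\ep,d)\ge\av{\theta_{d_0,m_0}}$. The continuity of $P$ now gives the first assertion.

\medskip
\noindent\textbf{The bound for all $d$.} It suffices to consider small $\ep$. For $n\ge5$, use $\av\theta^2\le\av{m\theta}\le\ep$. Let $n\in\{3,4\}$, and rescale to $d=1$ on $\Omega'=d^{-1/2}\Omega$. Integrals are now over $\Omega'$. We use the scale invariant inequality
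$$
\|\phi-\av\phi\|_{L^{2n/(n-2)}}\le C\|\nabla\phi\|_{L^2},
$$
and fix a small $c_1>0$ depending on $\Omega$.

Suppose that $\int m\le c_1$. By H\"older's inequality, $\int m(u-\av u)^2\le\frac14\int|\nabla u|^2\le\frac14\int mu^2$. So $\av{mu^2}\le4\ep\av u^2$. Then $\av u^2\le\av{mu}\le2\ep\av u$, that is, $\av u\le2\ep$.

Suppose that $\int m>c_1$. Repeat the selection of Section 2.3, calling a ball centred in $\overline{\Omega'}$ heavy if it has mass at least $c_1$. This gives a nonempty set $S$ with $\#S\le c_1^{-1}\int m$. Put $D=r_0+\dist(\cdot,S)$, where $\omega_nr_0^n=c_1$. Every ball $B(x,D(x)/4)$ has mass less than $c_1$, and $D\le2\operatorname{diam}\Omega'$. Take a Whitney partition $\sum\chi_j^2=1$ subordinate to such balls, with $\sum|\nabla\chi_j|^2\le CD^{-2}$. The H\"older and Sobolev inequalities for $\chi_j\phi$ give, for small $c_1$,
$$
\int m\phi^2\le\int|\nabla\phi|^2+C\int\phi^2D^{-2}.
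$$
Test the equation with $uD^{2b}$ and apply this to $\phi=uD^b$. We get $\int u^3D^{2b}\le C\int u^2D^{2b-2}$, and hence
\begin{equation}\label{KO}
\int u^3D^{2b}\le C\int D^{2b-6}.
\end{equation}

If $n=3$, take $b=2$. H\"older's inequality gives $\av u\le C\av{D^{-2}}$. For every $R>0$ we have $\av{D^{-2}}\le R^{-2}+C\ep R$. With $R=\ep^{-1/3}$ this gives $\av u\le C\ep^{2/3}$.

If $n=4$, take $b=1/2$. Then $\int u^3D\le C\#S$, and H\"older's inequality gives $\av{mu\one_{\{D>r\}}}\le Cr^{-1/3}\ep$. This is \eqref{far} with $r=\log^6(1/\ep)$. Since $\ep|\Omega'|>c_1$, we have $T=\ep^{-1/2}\le C(\operatorname{diam}\Omega')^2$. For $t\le T$, the Neumann heat kernel of $\Omega'$ therefore satisfies \cite{GS}
$$
C^{-1}t^{-2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-2}e^{-|x-y|^2/(Ct)} .
$$
Repeat the upper bound of Section 3.2 with this $r$, and with the kernels $p_t(z,\cdot)$, $z\in S$, in place of the translates of $p_t$. Identity \eqref{Aw} and Lemma \ref{lem-mean}(i) hold for the Neumann Laplacian. With $\beta=1/4$, the estimates for $w$, $h$ and $\nu$ hold with constants depending on $\Omega$. So $h\le w^2$ for $\tau\le\beta T$ once $a$ is small. The result is $\av u\le C(\ep/\log(1/\ep))^{1/2}$.

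In each dimension Theorem \ref{thm-main} now gives the second assertion. \qed

\subsection{Applications}

\textbf{Example 1} (random diffusion). For $\alpha=2$, the critical radius is found by matching the radial solution of $-\Delta\phi=\phi$ to $|x|^{2-n}$. This gives $R_*=\pi/2$ for $n=3$, and $R_*=j_0$, the first zero of the Bessel function $J_0$, for $n=4$. Hence
$$
P(\ep)\sim C_*\Big(\frac{6\ep}{\pi^4}\Big)^{2/3}\quad(n=3),\qquad P(\ep)\sim\frac8{j_0^2}\sqrt{\frac\ep{\log(1/\ep)}}\quad(n=4).
$$
Nearly optimal periodic habitats consist of balls of radius $\frac\pi2\sqrt d$ and $j_0\sqrt d$, respectively. By Theorem \ref{thm-domain}, the same values describe the small diffusion limit of the maximal population in every smooth bounded domain.

\medskip
\noindent\textbf{Example 2} (L\'evy flights in the plane). For $n=2$ and $\alpha<2$, all three regimes occur. The largest ratio of population to resources at concentration at most $\kappa$ is asymptotic to
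$$
\frac{C_*}{M_*^{\alpha/2}}\,\kappa^{1-\alpha/2}\ \ (1<\alpha<2),\qquad\frac2{R_*}\sqrt{\frac\kappa{\log\kappa}}\ \ (\alpha=1),\qquad\sqrt{\Lambda\kappa}\ \ (\alpha<1).
$$
Heavier tails thus raise the order of the maximal population until the Cauchy flight $\alpha=1$ is passed. Beyond it, the order stays at the square root law found in \cite{BLZ}.

\end{document}
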